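# The reduction phenomenon for two mixing processes and for resolvents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altenberg proved that the spectral bound $s(mA+V)$ has slope at most $s(A)$ in $m$, when $A$ is resolvent positive and $V$ is a multiplication operator. We strengthen this in two ways. On $L^2$, we replace $V$ by an arbitrary self-adjoint generator $B$ of a positive semigroup: $s(mA+B)$ is nonincreasing in $m$ whenever $A$ is dissipative and the sums generate positive semigroups. No compactness, irreducibility, commutativity or symmetry of $A$ is needed, and we prove converses for the hypotheses on both $A$ and $B$. On every Banach lattice, we strengthen Altenberg's inequality to an inequality between resolvents. As a by-product, Levinger's theorem holds for all positive operators on $L^2$, which answers a question of Drnovšek.

## 1. Known results

Spaces are real, and spectra refer to complexifications. We write $R(\lambda,L)=(\lambda-L)^{-1}$, and $s$, $r$, $\omega$ for the spectral bound, spectral radius and growth bound. Inequalities between operators refer to the lattice order. A bounded operator $L$ is *Metzler* if $L+d\ge0$ for some real $d$. An operator $V$ is *central* if $-\beta I\le V\le\beta I$ for some $\beta>0$. Bounded multiplication operators are central.

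Altenberg [1], extending Karlin [9] by means of Kato's convexity theorem [10], proved that

$$s(m_2A+V)\le s(m_1A+V)+(m_2-m_1)\,s(A),\qquad 0<m_1<m_2. \tag{1}$$

Here $A$ is resolvent positive on $C(S)$, $L^p$ or an intersection of two $L^p$-spaces, and $V$ is a multiplication operator. Further proofs for matrices are in [4].

Altenberg posed the problem of deciding when such monotonicity survives if $V$ is replaced by a second mixing operator $B$ (see the published version of [1], and [2]). If both $A$ and $B$ are self-adjoint, the Rayleigh–Ritz formula applies. The strongest other results I know are the following.

- **Commuting symmetrizable matrices.** Altenberg [2] gives conditions for strict monotonicity of $r([(1-m)P_0+mP_1]D)$, with $D$ diagonal.
- **Incompressible drift.** Liu and Lou [14] prove monotonicity when $B$ is a symmetric elliptic operator with regular coefficients on a bounded domain and $A=v\cdot\nabla$ with $\operatorname{div}v=0$.
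- **Frequency.** For $A=-\partial_t$ and symmetric time-periodic $B$, monotonicity is due to Liu, Lou, Peng and Zhou [15] for parabolic operators. For nonlocal systems see Wu, Li, Sun and Vo [16] and the references there.
- **Levinger's theorem.** For a nonnegative matrix $K$, $r((1-t)K+tK^*)$ is nondecreasing on $[0,\frac12]$ [13]. Drnovšek [6] proved this for compact positive kernel operators on $L^2$ and asked whether it holds for every positive operator.
- **Exit times.** Huang, Kim, Mao and Wang [8] show that Laplace transforms of exit times are monotone under a growing antisymmetric drift.

In these results the operator multiplied by $m$ is symmetric or skew-symmetric. The operator $A$ in (1) need be neither, but there $B$ must be a multiplication operator. Theorem 1 removes both restrictions at once.

## 2. New results

Let $H=L^2(\Omega,\mu)$ with $\mu$ $\sigma$-finite. Let $B$ be self-adjoint and generate a positive $C_0$-semigroup, and let $\mathfrak b$ be the closed form of $-B$. Any bounded potential may be included in $B$.

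Fix $\kappa\in\mathbb R$. Put $L(0)=B$, and for $m>0$ define $L(m)=mA+B$ in one of two ways.

**(O)** $A$ is a linear operator on a dense subspace $\mathcal D\subset D(B)$ with $\langle Ax,x\rangle\le\kappa\|x\|^2$, and $L(m)$ is the closure of $(mA+B)|_{\mathcal D}$.

**(F)** $\mathfrak a$ is a bilinear form on a subspace $\mathcal D\subset D(\mathfrak b)$ that is dense in $H$, with $\mathfrak a(x,x)\ge-\kappa\|x\|^2$. The form $m\mathfrak a+\mathfrak b$ on $\mathcal D$ is closed and sectorial, and $-L(m)$ is the associated operator.

**Theorem 1.** *Let $0\le m_1<m_2$, and suppose that $L_1=L(m_1)$ and $L_2=L(m_2)$ generate positive $C_0$-semigroups. Then*

$$s(L_2)\le s(L_1)+(m_2-m_1)\kappa. \tag{2}$$

*Moreover, for all $\lambda>s(L_1)$ and $f\in H_+$,*

$$\langle f,R(\lambda+(m_2-m_1)\kappa,L_2)f\rangle\le\langle f,R(\lambda,L_1)f\rangle. \tag{3}$$

The case $m_1=0$ is the classical comparison with the symmetric part. The content is the case $m_1>0$.

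If $A$ is a Markov generator with invariant probability measure $\mu$, one can take $\kappa=0=s(A)$. If $A$ is an irreducible Metzler matrix with right and left Perron vectors $\psi,\varphi$, the weights $\mu_i=\varphi_i/\psi_i$ allow $\kappa=s(A)$. In these cases (2) is exactly (1), with $V$ replaced by $V$ plus any $\mu$-reversible mixing process.

**Theorem 2.** *Let $X$ be any Banach lattice, $A$ resolvent positive (not necessarily densely defined), and $V$ central. Let $\kappa\ge s(A)$ be real. Suppose $0\le\psi\in D(A)$ and $0\le\varphi\in X^*$ satisfy*

$$A\psi\le\kappa\psi,\qquad \langle\varphi,Ax\rangle\le\kappa\langle\varphi,x\rangle\quad(0\le x\in D(A)).$$

*Let $0<m_1<m_2$ and $L_i=m_iA+V$. Then (1) holds, and for all $\lambda>s(L_1)$,*

$$\langle\varphi,R(\lambda+(m_2-m_1)\kappa,L_2)\psi\rangle\le\langle\varphi,R(\lambda,L_1)\psi\rangle. \tag{4}$$

*In particular, for every $\kappa>s(A)$, with $U=R(\kappa,A)$,*

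$$U\,R(\lambda+(m_2-m_1)\kappa,L_2)\,U\le U\,R(\lambda,L_1)\,U. \tag{5}$$

Inequality (5) requires nothing beyond Altenberg's hypotheses, and (1) only compares the points where its two sides blow up. For lossless mixing, (4) says that faster mixing reduces the whole discounted population $\int_0^\infty e^{-\lambda t}\langle\varphi,e^{t(mA+V)}\psi\rangle\,dt$, as well as its asymptotic growth rate.

The next theorem shows that the hypotheses of Theorem 1 are sharp. For a unit vector $h\in H_+$, put $\Pi_hx=\langle h,x\rangle h$. The operator $\Pi_h-I$ is self-adjoint, dissipative and Metzler.

**Theorem 3.**

*(a) Let $A$ generate a positive $C_0$-semigroup on $H$. If $s(mA+\Pi_h)\le s(\Pi_h)+m\kappa$ for all $h$ and all $m>0$, then $\langle Ax,x\rangle\le\kappa\|x\|^2$ on $D(A)$.*

*(b) Let $B$ be any bounded Metzler operator on $H$. If $m\mapsto s(m(\Pi_h-I)+B+V)$ is nonincreasing on $(0,\infty)$ for all $h$ and all $V\in L^\infty$, then $B$ is self-adjoint.*

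For a fixed pair of matrices there is an exact criterion without any symmetry assumption.

**Theorem 4.** *Let $A,B$ be real square matrices such that $mA+B$ is irreducible and Metzler for $0\le m<M$. Then*

$$m\longmapsto\sup_{V\ \mathrm{diagonal}}\ \frac{\partial}{\partial m}s(mA+B+V)$$

*is nonincreasing. The slope is at most $\kappa$ for all $m$ and $V$ if and only if $w^\top Au\le\kappa\,w^\top u$ for all strictly positive vectors $u,w$ satisfying $w_i(Bu)_i=u_i(B^\top w)_i$ for every $i$.*

## 3. Two comparison lemmas

We use the following standard facts [3, §3.11]. If $L$ is resolvent positive, then $R(\lambda,L)$ is positive and decreasing in $\lambda>s(L)$, and $s(L)\in\sigma(L)$ when $s(L)$ is finite. Consequently, for $c>\lambda>s(L)$,

$$r(R(c,L))=\frac1{c-s(L)},\qquad R(\lambda,L)=\sum_{k\ge0}(c-\lambda)^kR(c,L)^{k+1}. \tag{6}$$

Write $f\gg0$ if $f>0$ almost everywhere. If $L$ is bounded, $L+d\ge0$ and $c>s(L)$, then $(c+d)R(c,L)\ge I$. In that case $R(c,L)f\gg0$ whenever $f\gg0$.

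For a positive operator $T$ on $H$, $q\in L^\infty_+$ and $f\in H_+$, define

$$\Gamma(T,q,f)=\sum_{k\ge0}\langle f,(Tq)^kTf\rangle\in[0,\infty].$$

It has two elementary properties.

**(G1)** If $y\in H_+$ and $y\ge T(f+qy)$, then $\Gamma(T,q,f)\le\langle f,y\rangle$. This follows by iterating the inequality.

**(G2)** If $T_n\to T$ strongly and $q_n\to q$ boundedly and a.e., then $\Gamma(T,q,f)\le\liminf\Gamma(T_n,q_n,f)$. Indeed, each term converges and all terms are nonnegative.

**Definition.** Write $T_2\preceq T_1$ if, for all $q\in L^\infty_+$ and all $f,u\in H$ with $f,u\gg0$,

$$u\ge T_1(f+qu)\quad\Longrightarrow\quad\Gamma(T_2,q,f)\le\langle f,u\rangle .$$

**Lemma 5.** *Let $L_0,L_2$ be bounded Metzler operators on $H$. Suppose $L_0$ is self-adjoint and $\langle x,L_2x\rangle\le\langle x,L_0x\rangle$ for all $x$. Let $L_1=(1-\theta)L_0+\theta L_2$ with $0\le\theta<1$. Then $R(c,L_2)\preceq R(c,L_1)$ for every $c>s(L_0)$.*

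The proof builds a supersolution for $L_2$ as a geometric mean, a device that goes back to Kingman [11] and Kato [10].

*Proof.* The numerical range gives $s(L_i)\le s(L_0)$, so the resolvents exist and are positive. Let $q,f,u$ be as in the definition, and put $M_i=c-q-L_i$. Replacing $u$ by the smaller function $R(c,L_1)(f+qu)\gg0$, we may assume $M_1u\ge f$.

*Step 1: splitting.* Choose $d$ so that $P_i=d-M_i\ge0$ for $i=0,1,2$. Define the measurable functions

$$W_i=\frac{P_iu-P_1u}{u},\qquad i=0,2.$$

Then

$$(1-\theta)W_0+\theta W_2=0,\qquad (M_i+W_i)u=M_1u\ge f. \tag{7}$$

Since $0\le(1-\theta)P_0u\le P_1u\le du$, both $P_0u/u$ and $W_0$ are bounded.

*Step 2: a Schur test.* Let $0\le x\le Cu$. Apply $P_0$ to $2x\le tu+x^2/(tu)$ for each rational $t>0$. Outside one null set, we get $2P_0x\le tP_0u+t^{-1}P_0(x^2/u)$ for all $t>0$. Taking $t=x/u$ pointwise where $x>0$ gives

$$2xP_0x\le\frac{x^2}{u}P_0u+uP_0\Big(\frac{x^2}{u}\Big).$$

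Integrating and using $P_0=P_0^*$, we obtain $\langle x,P_0x\rangle\le\int x^2\,P_0u/u$. This extends to all $x\in H$ by density and the bound $\langle x,P_0x\rangle\le\langle|x|,P_0|x|\rangle$. With (7),

$$\langle x,(M_2+W_0)x\rangle\ge\langle x,(M_0+W_0)x\rangle\ge\int\frac{fx^2}{u}\,d\mu\qquad(x\in H). \tag{8}$$

*Step 3: an auxiliary solution.* By (8), the Metzler operator $-(M_2+W_0)$ has spectral bound at most $0$. For $\varepsilon>0$ put

$$z=(M_2+W_0+\varepsilon)^{-1}f\gg0.$$

Using (8) and $z^2/u\ge2z-u$,

$$\langle f,z\rangle\ge\int\frac{fz^2}{u}\,d\mu\ge2\langle f,z\rangle-\langle f,u\rangle .$$

Thus $\langle f,z\rangle\le\langle f,u\rangle$.

*Step 4: interpolation.* Put $y=z^{1-\theta}u^\theta$. Since $y\le(1-\theta)z+\theta u$, we have $y\in H$ and $\langle f,y\rangle\le\langle f,u\rangle$.

More generally, $y\le(1-\theta)t^\theta z+\theta t^{\theta-1}u$ for every $t>0$. Apply $P_2$ and, as in Step 2, take $t=u/z$ pointwise. This gives

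$$\frac{P_2y}{y}\le(1-\theta)\frac{P_2z}{z}+\theta\frac{P_2u}{u}.$$

By (7) and the arithmetic–geometric mean inequality,

$$\frac{M_2y}{y}\ge(1-\theta)\Big(\frac fz-W_0-\varepsilon\Big)+\theta\Big(\frac fu-W_2\Big)\ge\frac fy-\varepsilon .$$

Hence $y\ge R(c+\varepsilon,L_2)(f+qy)$. By (G1), $\Gamma(R(c+\varepsilon,L_2),q,f)\le\langle f,u\rangle$. Let $\varepsilon\downarrow0$ and use (G2). ∎

The spectral bound is not continuous under strong resolvent convergence, so inequalities for $s$ do not pass directly to unbounded operators. The relation $\preceq$ does, because the approximation error can be absorbed into $q$.

**Lemma 6.** *If $T_2^{(n)}\preceq T_1^{(n)}$ and $T_i^{(n)}\to T_i$ strongly for $i=1,2$, then $T_2\preceq T_1$.*

*Proof.* Let $u\ge T_1(f+qu)$ with $f,u\gg0$. Put

$$y_n=\max\{u,\;T_1^{(n)}(f+qu)\},\qquad q_n=qu/y_n.$$

Then $y_n\gg0$ and $y_n\ge T_1^{(n)}(f+q_ny_n)$, so $\Gamma(T_2^{(n)},q_n,f)\le\langle f,y_n\rangle$. Also $y_n\to u$ in $H$ and $0\le q_n\le q$. Along a subsequence, $q_n\to q$ a.e. Now apply (G2). ∎

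## 4. Proof of Theorem 1

Subtracting constants from $A$ and $B$, assume $\kappa=0$ and $s(B)\le0$. Put $L_0=B$ and $\theta=m_1/m_2$. The generators $L_0,L_1,L_2$ are dissipative, so they generate contraction semigroups.

*Step 1: comparison with $B$.* We claim that

$$\langle x,R(\nu,L_2)x\rangle\le\langle x,R(\nu,B)x\rangle\qquad(\nu>0,\ x\in H). \tag{9}$$

Put $z=R(\nu,L_2)x$, $y=R(\nu,B)x$ and $\mathfrak b_\nu=\mathfrak b+\nu\langle\cdot,\cdot\rangle$. If $z\in\mathcal D$, then

$$\langle x,z\rangle\ge\mathfrak b_\nu(z,z)\ge2\mathfrak b_\nu(y,z)-\mathfrak b_\nu(y,y)=2\langle x,z\rangle-\langle x,y\rangle .$$

We have $z\in\mathcal D$ for all $x$ in case (F), and for a dense set of $x$ in case (O). This proves (9).

*Step 2: approximation.* Define

$$L_i^{(n)}=n^2R(n,L_i)-n\quad(i=0,2),\qquad L_1^{(n)}=(1-\theta)L_0^{(n)}+\theta L_2^{(n)}.$$

These operators are bounded, Metzler and dissipative. By (9) they satisfy the hypotheses of Lemma 5. We claim that $R(c,L_i^{(n)})\to R(c,L_i)$ strongly for $c>0$ and $i=1,2$.

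We have $\|R(c,L_i^{(n)})\|\le1/c$ and

$$R(c,L_i^{(n)})(c-L_i)x-x=R(c,L_i^{(n)})(L_i^{(n)}-L_i)x.$$

So it suffices that $L_i^{(n)}x\to L_ix$ on a core of $L_i$. The Yosida approximants of a generator converge on its whole domain. This settles $i=2$, and $i=1$ when $\theta=0$. It also settles $i=1$ in case (O), using the core $\mathcal D$.

There remains case (F) with $i=1$ and $0<\theta<1$. Put $\ell=m_2\mathfrak a+\mathfrak b$. The form of $-L_1$ is $\ell_1=(1-\theta)\mathfrak b+\theta\ell$. Give $D(\mathfrak b)$ and $\mathcal D$ the Hilbert norms defined by $\mathfrak b$ and $\ell$. For $f\in H$ put

$$x_n=R(c,L_1^{(n)})f,\qquad y_n=nR(n,B)x_n,\qquad z_n=nR(n,L_2)x_n.$$

Then $L_0^{(n)}x_n=By_n=n(y_n-x_n)$ and $L_2^{(n)}x_n=L_2z_n=n(z_n-x_n)$. Testing the equation for $x_n$ against $v\in\mathcal D$ and against $x_n$ gives

$$c\langle x_n,v\rangle+(1-\theta)\mathfrak b(y_n,v)+\theta\ell(z_n,v)=\langle f,v\rangle, \tag{10}$$

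$$c\|x_n\|^2+(1-\theta)\big[\mathfrak b(y_n,y_n)+n\|x_n-y_n\|^2\big]+\theta\big[\ell(z_n,z_n)+n\|x_n-z_n\|^2\big]=\langle f,x_n\rangle. \tag{11}$$

By (11), every subsequence has a further subsequence along which $x_n,y_n,z_n$ converge weakly in $H$, $D(\mathfrak b)$, $\mathcal D$ respectively, to a common limit $x$. By (10), $x=R(c,L_1)f$. By (11) and weak lower semicontinuity,

$$\limsup c\|x_n\|^2\le\langle f,x\rangle-\ell_1(x,x)=c\|x\|^2.$$

So $x_n\to x$ in norm, and the claim follows.

Lemmas 5 and 6 now give $R(c,L_2)\preceq R(c,L_1)$ for all $c>0$.

*Step 3: conclusion.* Let $\lambda>s(L_1)$ and $c>\max(\lambda,0)$. Put $q=c-\lambda$ and $T_i=R(c,L_i)$.

For $f\gg0$, the function $u=R(\lambda,L_1)f$ satisfies $u=T_1(f+qu)$. Also $u\gg0$, because $u\ge R(\nu,L_1)f\ge0$ for $\nu>\lambda$, and $\nu R(\nu,L_1)f\to f$ as $\nu\to\infty$. Therefore

$$\sum_{k\ge0}q^k\langle f,T_2^{k+1}f\rangle\le\langle f,R(\lambda,L_1)f\rangle. \tag{12}$$

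By continuity of the partial sums, (12) holds for all $f\in H_+$.

Applying it to $f+g$, with $f,g\in H_+$ of norm at most $1$, gives

$$q^k\langle g,T_2^{k+1}f\rangle\le4\|R(\lambda,L_1)\|\quad\text{for all }k.$$

Hence $q\,r(T_2)\le1$, which by (6) means $s(L_2)\le\lambda$. As $\lambda>s(L_1)$ was arbitrary, (2) follows. By (6), inequality (12) is now (3). ∎

## 5. Proof of Theorem 2

Replacing $A$ by $A-\kappa$, assume $\kappa=0$, so that $s(A)\le0$.

Put $Q=V+\beta$, so $0\le Q\le2\beta I$. For $c>\beta$, (6) gives $r(R(c+\beta,mA)Q)\le2\beta/(c+\beta)<1$. Therefore

$$R(c,mA+V)=\big(I-R(c+\beta,mA)Q\big)^{-1}R(c+\beta,mA). \tag{13}$$

Expanding in a Neumann series and using (6),

$$0\le R(c,mA+V)\le R(c-\beta,mA). \tag{14}$$

In particular $L_1,L_2$ are resolvent positive. Steps 1 and 2 prove (4) for $\lambda>\max\{s(L_1),s(L_2)\}$.

*Step 1: $A$ bounded and Metzler.* We may assume $\psi\ne0$. By Kakutani's theorem, the ideal $\{x:|x|\le C\psi\text{ for some }C\}$ is lattice isomorphic to a space $C(S)$, with $\psi$ corresponding to $1$. It embeds continuously in $X$. On it, $\varphi$ is a finite positive Radon measure $\pi$.

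Choose $d>0$ with $P=A+d\ge0$. Then $P$ leaves $C(S)$ invariant, $P1\le d$, and $\int Pg\,d\pi\le d\int g\,d\pi$ for $g\ge0$. The Cauchy–Schwarz inequality $(Pg)^2\le(P1)P(g^2)$ shows that $P$ induces a positive operator of norm at most $d$ on $L^2(\pi)$. So $A$ is dissipative there.

Since $|Vg|\le\beta|g|$, the operator $V$ acts on $C(S)$ as multiplication by $V1$. Thus Lemma 5 applies on $L^2(\pi)$ with $L_0=V$ and $\theta=m_1/m_2$.

Take $c>\lambda$ so large that $T_i=R(c,L_i)$ is given by its Neumann series in each of $X$, $C(S)$ and $L^2(\pi)$. The three versions then agree on $C(S)$. With $q=c-\lambda$, (6) gives

$$\Gamma(T_i,q,1)=\langle\varphi,R(\lambda,L_i)\psi\rangle=:\gamma_i<\infty.$$

The functions $u_N=\sum_{k=0}^Nq^kT_1^{k+1}1$ are strictly positive, increase with $N$, and satisfy $\int u_N\,d\pi\le\gamma_1$. So they have a finite positive limit a.e., and $q_N=qu_{N-1}/u_N\to q$ boundedly and a.e.

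Since $u_N=T_1(1+q_Nu_N)$, Lemma 5 gives $\Gamma(T_2,q_N,1)\le\gamma_1$. By (G2), $\gamma_2\le\gamma_1$.

*Step 2: general $A$.* The operator $A_n=n^2R(n,A)-n=nAR(n,A)$ is bounded and Metzler, and $s(A_n)\le0$ by (6). It satisfies $A_n\psi=nR(n,A)A\psi\le0$, and $\langle\varphi,A_nx\rangle\le0$ for $x\ge0$. For $\nu>0$,

$$R(\nu,A_n)=\frac1{n+\nu}+\Big(\frac n{n+\nu}\Big)^2R\Big(\frac{n\nu}{n+\nu},A\Big)\longrightarrow R(\nu,A)$$

in operator norm. By (13), $R(c,m_iA_n+V)\to R(c,L_i)$ in norm for $c>\max(\beta,\lambda)$.

By (6) and upper semicontinuity of the spectral radius, $\lambda>s(m_iA_n+V)$ for large $n$, and $R(\lambda,m_iA_n+V)\to R(\lambda,L_i)$ in norm. Apply Step 1 to $A_n$ and pass to the limit.

*Step 3: the spectral bound.* Suppose that $\kappa>s(A)$. After normalization this means $s(A)<0$, and $U=R(0,A)$. For any $x\in X_+$ and $x'\in X^*_+$, the vectors $\psi=Ux$ and $\varphi=U^*x'$ satisfy the hypotheses. Hence

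$$0\le UR(\lambda,L_2)U\le UR(\lambda,L_1)U\qquad\text{for }\lambda>\max\{s(L_1),s(L_2)\}.$$

Suppose $s(L_2)>s(L_1)$. The right side then stays bounded as $\lambda\downarrow s(L_2)$. Fix $c>\beta$ and put $T=R(c,L_2)$. By (14), $0\le T\le U/m_2$, so $TR(\lambda,L_2)T$ stays bounded as well. The resolvent identity gives

$$R(\lambda,L_2)=T+(c-\lambda)T^2+(c-\lambda)^2\,TR(\lambda,L_2)T.$$

So $R(\lambda,L_2)$ stays bounded, contradicting $s(L_2)\in\sigma(L_2)$.

Undoing the normalization, $s(L_2)\le s(L_1)+(m_2-m_1)\kappa$ for every $\kappa>s(A)$. This proves (1). Consequently, for every $\kappa\ge s(A)$, the restriction on $\lambda$ in Steps 1 and 2 reduces to $\lambda>s(L_1)$. This proves (4) and (5). ∎

**The rest of Altenberg's theorem.** It also follows, on every Banach lattice. Apply (1) to $A+V_0$, with $m_1=\theta$, $m_2=1$ and $V=\theta(V_1-V_0)$:

$$s(A+(1-\theta)V_0+\theta V_1)\le(1-\theta)s(A+V_0)+\theta s(A+V_1).$$

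This is Kato's convexity, from which [1] derives its other assertions.

For growth bounds, let $A$ be a generator, and let $G$ generate $F\mapsto e^{tA}F(\cdot-t)$ on $C_0(\mathbb R,X)$. Latushkin and Montgomery-Smith [12] proved that $s(G)=\omega(A)$. The operator $mG+V$ generates $F\mapsto e^{t(mA+V)}F(\cdot-mt)$, so a dilation of $\mathbb R$ gives $s(mG+V)=\omega(mA+V)$. Applying (1) to $G$ gives the inequality for $\omega$.

## 6. Proofs of Theorems 3 and 4

*Proof of Theorem 3(a).* Assume $\kappa=0$. Since $\Pi_h\ge0$, we have $m\,s(A)\le s(mA+\Pi_h)\le1$ for all $m>0$. Thus $s(A)\le0$.

Put $g(\lambda)=\langle h,R(\lambda,mA)h\rangle$. If $g(\lambda)=1$, then $R(\lambda,mA)h$ is an eigenvector of $mA+\Pi_h$ with eigenvalue $\lambda$. So $g\ne1$ on $(1,\infty)$. As $g$ is continuous and tends to $0$ at infinity, $g(1)\le1$.

Since $h$ is arbitrary,

$$\langle x,R(1,mA)x\rangle\le\langle|x|,R(1,mA)|x|\rangle\le\|x\|^2\qquad(x\in H).$$

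For $x\in D(A)$ we have $R(1,mA)x-x=mR(1,mA)Ax$, so $\langle x,R(1,mA)Ax\rangle\le0$. Let $m\downarrow0$. ∎

*Proof of Theorem 3(b).* For $\lambda>s(B+V)$ write $R=R(\lambda,B+V)$ and $g(\lambda)=\langle h,Rh\rangle$. Then $g>0$ and $g'=-\langle h,R^2h\rangle<0$.

Such a $\lambda$ lies in $\sigma(B+V+m\Pi_h)$ exactly when $mg(\lambda)=1$. Therefore

$$s\big(m(\Pi_h-I)+B+V\big)=\lambda-\frac1{g(\lambda)}\qquad\text{for }m=\frac1{g(\lambda)}.$$

Since $m$ increases with $\lambda$, the hypothesis gives $1+g'/g^2\le0$. Equivalently,

$$\Phi(V):=\langle h,R(I-\Pi_h)Rh\rangle\ge0 .$$

Fix $c>s(B)$, and let $h$ be $R(c,B)f$ normalized, where $f\gg0$. Then $h\gg0$. The function $V_0=-Bh/h$ is bounded, because $0\le f\le(c+d)R(c,B)f$ when $B+d\ge0$.

Fix $\lambda>\max\{0,s(B+V_0)\}$. At $V=V_0$ we have $Rh=h/\lambda$, so $\Phi(V_0)=0$ is a local minimum. Differentiating in a direction $W\in L^\infty$ gives

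$$\langle R^*(I-\Pi_h)R^*h,\;Wh\rangle=0.$$

The vectors $Wh$ are dense and $R^*$ is injective. Hence $R^*h=\Pi_hR^*h=h/\lambda$, that is, $B^*h=-V_0h=Bh$. These vectors $h$ span $H$, so $B^*=B$. ∎

*Proof of Theorem 4.* For a strictly positive probability vector $p$, we use the Donsker–Varadhan functional [5] (compare [7, 14]):

$$J_L(h)=\sum_ip_i\frac{(Lh)_i}{h_i}=\sum_{i,j}p_iL_{ij}e^{\xi_j-\xi_i},\qquad h_i=e^{\xi_i}.$$

Let $L$ be irreducible and Metzler. Then $J_L$ is convex in $\xi$. It attains its minimum, because all differences $\xi_j-\xi_i$ are bounded on its sublevel sets.

With $w=p/h$, the critical point equations are $w_i(Lh)_i=h_i(L^\top w)_i$. They hold exactly when $h,w$ are right and left Perron vectors of $L+W$ for some diagonal $W$. When $L=mA+B$, first-order perturbation theory then gives

$$\frac{\partial}{\partial m}s(mA+B+W)=w^\top Ah=J_A(h). \tag{15}$$

Now fix $m_1<m_2$ and $V$, and put $L_i=m_iA+B$. Let $u$ be the right Perron vector of $L_2+V$, and let $p$ be its normalized entrywise product with the left Perron vector. Then $u$ minimizes $J_{L_2}$. Let $h$ minimize $J_{L_1}$.

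Adding $J_{L_2}(u)\le J_{L_2}(h)$ and $J_{L_1}(h)\le J_{L_1}(u)$ gives $J_A(u)\le J_A(h)$. By (15), the slope at $(m_2,V)$ is at most the slope at $(m_1,W)$ for some $W$. This proves the monotonicity. The criterion follows from (15) at $m=0$. ∎

## 7. Consequences and limits

**Corollary 7 (Drnovšek's question).** *For every positive operator $K$ on $L^2$, the function $r((1-t)K+tK^*)$ is nondecreasing on $[0,\frac12]$ and nonincreasing on $[\frac12,1]$.*

*Proof.* Apply Theorem 1 with $B=(K+K^*)/2$, $A=\pm(K-K^*)/2$, $\kappa=0$ and $m=|1-2t|$. For positive operators, $r=s$. ∎

The weighted version in [6] concerns $tDKD^{-1}+(1-t)K^*$, where $D$ is a positive invertible multiplication operator. As observed there, it follows by applying the corollary to $D^{1/2}KD^{-1/2}$.

**Corollary 8 (discrete time).** *Let $P_0,P_1$ be positive operators on $L^2$, with $P_0$ self-adjoint and $\langle x,P_1x\rangle\le\langle x,P_0x\rangle$ for all $x$. For every bounded multiplication operator $D\ge0$, the function $r([(1-m)P_0+mP_1]D)$ is nonincreasing on $[0,1]$.*

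*Proof.* Take $B=D^{1/2}P_0D^{1/2}$ and $A=D^{1/2}(P_1-P_0)D^{1/2}$ in Theorem 1, and use $r(ST)=r(TS)$. ∎

Karlin's monotonicity is the case $P_0=I$. Compared with the non-strict form of the result in [2], the operators need not commute, and $P_1$ need not be symmetrizable.

Two further cases of Theorem 1 extend the monotonicity results of Section 1.

- **Rough drift on arbitrary domains.** Case (F) on $H_0^1(\Omega)$ covers $\operatorname{div}(a\nabla)+m\,v\cdot\nabla+V$ on any open set $\Omega$. The coefficients need only be bounded and measurable, with $a$ symmetric and uniformly elliptic and $\operatorname{div}v=0$.
- **Markovian environments.** Let $A$ generate a Markov $C_0$-semigroup on $L^2(E,\nu)$, with $\nu$ invariant. Let $B(e)$ be a bounded measurable family of symmetric Metzler matrices. Then $s(mA+B)$ on $L^2(E,\nu;\mathbb R^n)$ is nonincreasing in the speed $m$ of the environment, whether or not the environment is reversible. Periodic environments are the case $A=-\partial_t$ on the circle.

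Three natural strengthenings are false.

1. **Convexity in $m$ does not extend to Theorem 1.** For $B=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $A=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, we have $s(mA+B)=\sqrt{1-m^2}$ on $[0,1]$. So the convexity argument of [1] cannot prove Theorem 1.

2. **Irreducibility does not give strictness.** Let $A=d/dx$ on the circle. It is irreducible and has compact resolvent. Yet $A+\beta\cos x=e^{-\beta\sin x}Ae^{\beta\sin x}$ has spectral bound $0$ for all $\beta$. This also refutes the strict convexity conjectured in Remark 1 of the arXiv version of [1].

3. **Inequalities (3) and (4) have no fixed-time analogue.** For the same $A$, with normalized measure, $\langle1,e^{t(mA+\cos x)}1\rangle$ is the mean over $x$ of $\exp\int_0^t\cos(x+m\tau)\,d\tau$. For $m,t>0$ it equals $1$ when $mt\in2\pi\mathbb Z$, and otherwise exceeds $1$ by Jensen's inequality.
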